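\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}

\title[A short proof of Bamler's Gaussian bound]{A short proof of Bamler's Gaussian heat kernel bound for Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bamler's pointwise Gaussian bound for the heat kernel of a closed Ricci flow in terms of the pointed Nash entropy. All parts of his theorem are recovered, with the almost optimal Gaussian constant $4+\eps$.

The $L^\infty$-bound is obtained by splitting the reproduction formula along one level set of the kernel. The Gaussian factor then comes from one application of the maximum principle. The proof needs no log-Sobolev or concentration inequality, no volume bound, no pointwise gradient bound for the kernel and no selection of points. Bamler's gradient bound follows as a corollary.
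\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Introduction}
Let $(M,(g_t)_{t\in I})$ be a Ricci flow on a closed $n$-manifold, with heat kernel $K(x,t;y,s)$. This paper is about the estimate
\begin{equation}\label{eq_intro}
K(x,t;y,s)\le \frac{C\exp(-\NN_{x,t}(t-s))}{(t-s)^{n/2}}\exp\bigg({-\frac{d_s^2(z,y)}{(4+\eps)(t-s)}}\bigg).
\end{equation}
Here $\NN_{x,t}$ is the pointed Nash entropy, $(z,s)$ is an $H_n$-center of $(x,t)$, and $C$ depends only on $n$, $\eps$ and a lower bound for $(t-s)R$, where $R$ is the scalar curvature. With $8+\eps$ in place of $4+\eps$, this is the central heat kernel estimate of Bamler's paper \cite[Theorem~7.2]{Bam}. It is the Ricci flow counterpart of the upper bound of Li and Yau \cite{LY} and a basic tool in the structure theory of \cite{Bam_structure}. Our purpose is to prove it, together with the other assertions of that theorem, by an elementary argument. The full statement is Theorem~\ref{Thm_main}.

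Bamler's proof rests on a substantial body of theory. It uses his monotonicity formula for the variance, a sharp gradient estimate combined with a rearrangement argument, a lower volume bound near $H_n$-centers, and the concentration inequality that Hein and Naber \cite{HN} derived from their log-Sobolev inequality. From these he obtains an $L^\infty$-bound on $K$ by a first induction. A second induction, in which several sets and centers are followed through three time-slices, produces the Gaussian factor.

This scheme has been adapted to complete flows of bounded curvature \cite{CMZ} and, for the $L^\infty$-bound, to a class of super Ricci flows \cite{KS}. The constant $4+\eps$ is also known. Li and Wang \cite{LW} reached it on Ricci shrinkers by an iterated selection of points. Fang and Li \cite[Theorem~2.15]{FL} proved it for closed flows, starting from the Laplace transform bound of Hein and Naber. More recently, Koirala \cite{Koi} found the sharp form of the integral concentration estimates, and Chow and Koirala \cite{CK} gave new proofs of Bamler's $L^2$-bound on $\nabla_x\log K$. Those two results concern ingredients of the proof. The main simplification in the present paper lies in the passage from integral to pointwise bounds.

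\subsection{The two main steps}
Fix $y$, let $u=K(\cdot,\cdot;y,0)$, and let $S(x,t)$ be the Shannon entropy of the probability density $K(x,t;\cdot,0)$. Up to a dimensional factor, $e^{-S}$ equals $t^{-n/2}\exp(-\NN_{x,t}(t))$. So we have to estimate $ue^S$.

The first step bounds $Z:=\sup ue^S$. We split the integral
\[ u(x,t)=\int_M u(\cdot,\tfrac t2)\,K(x,t;\cdot,\tfrac t2)\,dg_{t/2} \]
according to the size of the second factor. Where its logarithm exceeds its mean by at most $a$, the $L^1$-bound on $u$ suffices. The remaining set has small heat kernel measure by the Poincar\'e inequality. The result is $Z\le Ce^a+CZ/a$, which bounds $Z$. The idea of improving the best constant by going back in time is taken from the proof of \cite[Theorem~7.1]{Bam}. There the integral is split along a distance ball. Splitting along a level set removes the need for centers, volume bounds and a gradient bound on $u$.

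In the second step we set $w:=\log (ue^S/Z)\le0$ and let $\phi$ solve the heat equation with initial value $d_0(y,\cdot)$. We apply the maximum principle to
\[ t^\delta w+\la\phi, \qquad 0<\delta<1, \quad \la>0. \]
The factor $t^\delta$ makes the error terms of order $1/t$ integrable, and its own derivative has a favorable sign because $w\le0$. A suitable choice of $\delta$ and $\la$ gives \eqref{eq_intro}. Introducing a Lipschitz weight and optimizing its slope is Davies' device \cite{Dav}, and on static manifolds it is classical that on-diagonal bounds improve to Gaussian ones \cite{Dav,Gri}. Those arguments work with weighted integrals. Ours is pointwise and never compares distances at different times.

\subsection{Outline}
Section~\ref{sec_conv} fixes the notation. It also states the two results that we quote beyond basic parabolic theory: Perelman's formula for the derivative of the $\mathcal F$-functional, and the textbook Gaussian bound whose constants depend on the flow. No result of \cite{Bam} is assumed.

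Section~\ref{sec_entropy} proves the known properties of the Nash entropy that we need. Section~\ref{sec_HK} contains the two steps above and the proof of Theorem~\ref{Thm_main}. In Section~\ref{sec_cons} we deduce the remaining statements of \cite[Section~7]{Bam}, namely the explicit constant in the $L^\infty$-bound and the gradient bound.

\subsection{Limitations}
As in \cite{Bam}, the manifold is closed. We reprove Theorems 5.9, 7.1, 7.2 and 7.5 of that paper, and we do not revisit its other topics, such as volume bounds and $\eps$-regularity. The existence of $H_n$-centers is also a separate result \cite[Proposition~3.12]{Bam}, which we do not use. Our basic estimate, Proposition~\ref{Prop_Gauss}, does not mention centers.

\section{Conventions and basic definitions}\label{sec_conv}

\subsection{Flows and constants}
Throughout, $M$ is closed, connected and $n$-dimensional, and $\partial_tg_t=-2\Ric_{g_t}$ on an interval $I$. Every constant may depend on $n$, and other dependencies are shown in parentheses. The symbol $C^*$ is reserved for constants that may depend on the flow itself. These never enter the final estimates.

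\subsection{Heat kernels}
Write $\square=\partial_t-\triangle_{g_t}$. The heat kernel $K(x,t;y,s)$, $s<t$, is smooth and positive. It solves $\square K=0$ in $(x,t)$ and the conjugate heat equation $-\partial_sK=\triangle K-RK$ in $(y,s)$. The measures
\[ d\nu_{x,t;s}:=K(x,t;\cdot,s)\,dg_s,\qquad \nu_{x,t;t}:=\delta_x \]
have mass one. A function on spacetime that is integrated against $\nu_{x,t;s}$ or $dg_s$ is evaluated at time $s$. For smooth $h$,
\begin{equation}\label{eq_dual}
\frac{d}{ds}\int_M h\,d\nu_{x,t;s}=\int_M\square h\,d\nu_{x,t;s}.
\end{equation}
In particular, $\int_M h\,d\nu_{x,t;s}\le h(x,t)$ if $\square h\ge0$, with equality if $\square h=0$. Bochner's formula takes the form
\begin{equation}\label{eq_Bochner}
\square h=0\qquad\Longrightarrow\qquad\square|\nabla h|^2=-2|\nabla^2h|^2\le0.
\end{equation}
Hence a solution of the heat equation with $1$-Lipschitz initial value stays $1$-Lipschitz. For non-smooth initial values this follows by approximation.

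Following \cite{Bam}, we call $(z,s)$ an \textbf{$H_n$-center} of $(x,t)$ if
\[ \int_M d_s^2(z,\cdot)\,d\nu_{x,t;s}\le H_n(t-s),\qquad H_n:=\tfrac12(n-1)\pi^2+4. \]
The value of $H_n$ will play no role.

\subsection{Scalar curvature and total mass}
Suppose that $R(\cdot,s)\ge-\Lambda$ with $\Lambda\ge0$. Since $\square R\ge\frac2nR^2$, the maximum principle gives for $t>s$
\begin{equation}\label{eq_R}
R(\cdot,t)\ge-\frac{n\Lambda}{n+2\Lambda(t-s)}\ge-\min\Big\{\Lambda,\frac n{2(t-s)}\Big\}.
\end{equation}
The function $u=K(\cdot,\cdot;y,s)$ satisfies $\frac d{dt}\int_M u\,dg_t=-\int_M Ru\,dg_t$. Therefore
\begin{equation}\label{eq_mass}
\int_M K(\cdot,t;y,s)\,dg_t\le\Big(1+\frac{2\Lambda(t-s)}n\Big)^{n/2}\le e^{\Lambda(t-s)}.
\end{equation}

\subsection{Entropy}
For $s<t$ define the \textbf{Shannon entropy} and the \textbf{pointed Nash entropy} by
\begin{equation}\label{eq_def_S}
\begin{aligned}
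S_s(x,t)&:=-\int_M K(x,t;\cdot,s)\log K(x,t;\cdot,s)\,dg_s,\\
\NN_{x,t}(t-s)&:=S_s(x,t)-\frac n2\log\big(4\pi e(t-s)\big).
\end{aligned}
\end{equation}
This agrees with the definition in \cite{HN,Bam}. Both $\NN_{x,t}(t-s)$ and $K(x,t;y,s)e^{S_s(x,t)}$ are invariant under parabolic rescaling.

\subsection{Two quoted results}
The first is Perelman's formula \cite[Section~1]{Per}. If $e^{-f}$ solves the conjugate heat equation, then
\begin{equation}\label{eq_Perelman}
\frac d{ds}\int_M\big(|\nabla f|^2+R\big)e^{-f}dg_s=2\int_M|{\Ric}+\nabla^2f|^2e^{-f}dg_s.
\end{equation}

The second is the Gaussian bound that holds for any smooth family of metrics on a closed manifold \cite[Theorem~26.25]{Chow}. If $[0,1]\subset I$, then there is a $C^*<\infty$ such that for all $x,y\in M$ and $t\in(0,1]$
\[ K(x,t;y,0)\le \frac{C^*}{t^{n/2}}\exp\Big({-\frac{d_0^2(x,y)}{C^*t}}\Big). \]
Put $b:=t^{n/2}K(x,t;\cdot,0)$. Since $-b\log b\le\sqrt b$, we get
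\[ S_0(x,t)-\frac n2\log t=-t^{-n/2}\int_M b\log b\,dg_0\le t^{-n/2}\int_M\sqrt b\,dg_0\le C^*. \]
So, after enlarging $C^*$,
\begin{equation}\label{eq_apriori}
K(x,t;y,0)\,e^{S_0(x,t)}\le C^*\exp\Big({-\frac{d_0^2(x,y)}{C^*t}}\Big).
\end{equation}
We will use this only to see that a supremum is finite and to check an initial condition.

\section{Bounds on the entropy}\label{sec_entropy}

\subsection{Statement of the results}
The following bounds are known; see \cite{HN} and \cite[Proposition~5.2, Theorem~5.9, Proposition~5.13]{Bam}.

\begin{Proposition}\label{Prop_entropy}
The function $\tau\mapsto\NN_{x,t}(\tau)$, $\tau>0$, is non-increasing. Moreover, if $[s,t]\subset I$, $\tau=t-s>0$ and $R(\cdot,s)\ge R_{\min}$, then
\begin{gather}
\int_M\big(\log K(x,t;\cdot,s)+S_s(x,t)\big)^2d\nu_{x,t;s}\le n-2R_{\min}\tau,\label{eq_var}\\
|\nabla S_s|^2(x,t)\le\frac n{2\tau}-R_{\min},\qquad 0\le\square S_s(x,t)\le\frac n{2\tau}.\label{eq_S}
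\end{gather}
\end{Proposition}

We derive them from \eqref{eq_Perelman} and a two-sided Poincar\'e inequality.

\begin{Lemma}\label{Lem_Poincare}
If $h\in C^\infty(M\times[s,t])$ satisfies $\square h=0$ and $\int_Mh\,d\nu_{x,t;s}=0$, then with $\tau=t-s$
\[ 2\tau|\nabla h|^2(x,t)\le\int_Mh^2\,d\nu_{x,t;s}\le2\tau\int_M|\nabla h|^2\,d\nu_{x,t;s}. \]
\end{Lemma}

The upper bound is due to Hein and Naber \cite{HN}, and the proof below is the standard semigroup interpolation \cite[Section~4.7]{BGL}. Chow and Koirala \cite[Section~5]{CK} deduce the lower bound from Bamler's $L^2$-bound on $\nabla_x\log K$. We use that implication in the opposite direction.

\subsection{Proofs}

\begin{proof}[Proof of Lemma~\ref{Lem_Poincare}]
By \eqref{eq_dual} and \eqref{eq_Bochner}, the function $E(t'):=\int_M|\nabla h|^2d\nu_{x,t;t'}$ is non-increasing on $[s,t]$. Since $h(x,t)=0$ and $\square h^2=-2|\nabla h|^2$, the identity \eqref{eq_dual} also gives
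\[ \int_Mh^2\,d\nu_{x,t;s}=2\int_s^tE(t')\,dt'. \]
The right-hand side lies between $2\tau E(t)$ and $2\tau E(s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_entropy}]
Fix $(x,t)$, write $K(x,t;\cdot,\cdot)=e^{-f}$ and set
\[ F(s):=\int_M(|\nabla f|^2+R)\,d\nu_{x,t;s}=\int_M(\triangle f+R)\,d\nu_{x,t;s}. \]
By \eqref{eq_Perelman} and Cauchy--Schwarz, $F'\ge\frac2nF^2$. If $F(s)>0$, then $1/F$ is positive on $[s,t)$ and has derivative at most $-\frac2n$ there. So in all cases
\begin{equation}\label{eq_F}
F(s)\le\frac n{2\tau}.
\end{equation}
The conjugate heat equation reads $\square f=-2\triangle f+|\nabla f|^2-R$. Hence \eqref{eq_dual} gives $\partial_sS_s(x,t)=-F(s)$, and so $\frac d{d\tau}\NN_{x,t}(\tau)=F(t-\tau)-\frac n{2\tau}\le0$.

Now fix $s$ too, and write $\nu=\nu_{x,t;s}$ and $K=K(x,t;\cdot,s)$. The function $\xi:=\log K+S_s(x,t)$ has $\nu$-mean zero. The upper bound in Lemma~\ref{Lem_Poincare} and \eqref{eq_F} yield
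\[ \int_M\xi^2d\nu\le2\tau\big(F(s)-R_{\min}\big)\le n-2R_{\min}\tau, \]
which is \eqref{eq_var}.

For a $g_t$-unit vector $v\in T_xM$ let $q_v:=\partial_vK/K$, where the derivative acts on $x$. Differentiating $\int_MK\,dg_s=1$ shows that $q_v$ has $\nu$-mean zero. If $h\in C^\infty(M)$ is evolved by the heat equation from time $s$, then its derivative at $(x,t)$ in the direction $v$ is $\int_Mhq_v\,d\nu$. So the lower bound in Lemma~\ref{Lem_Poincare} implies
\[ 2\tau\Big(\int_Mhq_v\,d\nu\Big)^2\le\int_Mh^2d\nu\qquad\text{whenever}\quad\int_Mh\,d\nu=0. \]
We have $\partial_vS_s=-\int_M(1+\log K)q_v\,d\nu=-\int_M\xi q_v\,d\nu$. Thus the choice $h=\xi$ and \eqref{eq_var} give the gradient bound in \eqref{eq_S}. The choice $h=q_v$ gives $\int_Mq_v^2\,d\nu\le\frac1{2\tau}$. Finally, $\square(K\log K)=-|\nabla_xK|^2/K$ in the variables $(x,t)$. So for an orthonormal basis $v_1,\dots,v_n$ of $T_xM$,
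\[ \square S_s(x,t)=\sum_{i=1}^n\int_Mq_{v_i}^2\,d\nu\in\Big[0,\frac n{2\tau}\Big].\qedhere \]
\end{proof}

\section{Upper bounds on the heat kernel}\label{sec_HK}

\subsection{Statement of the results}
In this section and the next we assume that
\begin{equation}\label{eq_setting}
[s,t]\subset I,\qquad\tau:=t-s>0,\qquad R(\cdot,s)\ge-\Lambda/\tau\quad\text{for some }\Lambda\ge0.
\end{equation}
A bound $R\ge R_{\min}$, as in \cite{Bam}, corresponds to $\Lambda=\max\{0,-R_{\min}\tau\}$. We begin with the $L^\infty$-bound.

\begin{Proposition}\label{Prop_sup}
For all $x,y\in M$ we have $K(x,t;y,s)\le C(\Lambda)e^{-S_s(x,t)}$.
\end{Proposition}

Next comes the Gaussian decay, which we measure by the mean distance to $y$.

\begin{Proposition}\label{Prop_Gauss}
Let $x,y\in M$ and $D:=\tau^{-1/2}\int_Md_s(y,\cdot)\,d\nu_{x,t;s}$. Then
\[ K(x,t;y,s)\le C(\Lambda)\exp\Big({-S_s(x,t)-\frac{D^2}4+C(\Lambda)D}\Big). \]
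\end{Proposition}

From this we obtain the main theorem, which contains \cite[Theorem~7.2]{Bam}.

\begin{Theorem}\label{Thm_main}
Assume \eqref{eq_setting}. Let $\eps>0$ and $x,y,y'\in M$, and let $(z,s)$ be an $H_n$-center of $(x,t)$. Then
\begin{align}
K(x,t;y,s)&\le\frac{C(\Lambda,\eps)\exp(-\NN_{x,t}(\tau))}{\tau^{n/2}}\exp\bigg({-\frac{d_s^2(z,y)}{(4+\eps)\tau}}\bigg),\label{eq_main1}\\
K(x,t;y,s)K(x,t;y',s)&\le\frac{C(\Lambda,\eps)\exp(-2\NN_{x,t}(\tau))}{\tau^{n}}\exp\bigg({-\frac{d_s^2(y,y')}{(8+\eps)\tau}}\bigg).\label{eq_main2}
\end{align}
If in addition $r^2\ge\eps\tau$ and $s-r^2\in I$, then both bounds also hold with $\NN_{y,s}(r^2)$ in place of $\NN_{x,t}(\tau)$.
\end{Theorem}

All these statements are invariant under time-shifts and parabolic rescaling. In the proofs we therefore take the time-interval to be $[0,1]$, and we let $t$ denote a variable time in $(0,1]$. We fix $y\in M$ and write
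\[ u:=K(\cdot,\cdot;y,0),\qquad S:=S_0,\qquad B:=\frac n2+\Lambda. \]
By \eqref{eq_R} and \eqref{eq_S}, on $M\times(0,1]$ we have
\begin{equation}\label{eq_B}
R\ge-\Lambda,\qquad|\nabla S|^2\le\frac Bt,\qquad\square S\le\frac Bt.
\end{equation}

\subsection{Proof of the \texorpdfstring{$L^\infty$}{L-infinity}-bound}

\begin{proof}[Proof of Proposition~\ref{Prop_sup}]
By \eqref{eq_apriori},
\[ Z:=\sup_{M\times(0,1]}ue^S<\infty. \]
We must show that $Z\le C(\Lambda)$. Fix $(x,t)\in M\times(0,1]$, set $\nu:=\nu_{x,t;t/2}$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. By \eqref{eq_B},
\[ \square e^{-2S}=-\big(2\square S+4|\nabla S|^2\big)e^{-2S}\ge-\frac{6B}te^{-2S}. \]
So $\square(t^{6B}e^{-2S})\ge0$, and \eqref{eq_dual} gives
\begin{equation}\label{eq_L2}
\|u(\cdot,\tfrac t2)\|\le Z\,\|e^{-S(\cdot,t/2)}\|\le8^BZe^{-S(x,t)}.
\end{equation}

Let $\xi:=\log K(x,t;\cdot,\frac t2)+S_{t/2}(x,t)$. Then $\|\xi\|^2\le2B$ by \eqref{eq_var}. The inequality $\NN_{x,t}(t)\le\NN_{x,t}(\frac t2)$ says that $e^{-S_{t/2}(x,t)}\le2^{n/2}e^{-S(x,t)}$. Hence for any $a>0$
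\[ K(x,t;\cdot,\tfrac t2)\le2^{n/2}e^{a-S(x,t)}\qquad\text{on}\quad\{\xi\le a\}. \]
On the complement of this set we have $1\le|\xi|/a$. Using \eqref{eq_mass} and \eqref{eq_L2}, we find
\begin{align*}
u(x,t)&=\int_{\{\xi\le a\}}u\,d\nu+\int_{\{\xi>a\}}u\,d\nu\\
&\le2^{n/2}e^{a-S(x,t)}\int_Mu\,dg_{t/2}+\frac1a\|\xi\|\,\|u(\cdot,\tfrac t2)\|\\
&\le\Big(2^{n/2}e^{a+\Lambda}+\frac{8^B\sqrt{2B}}aZ\Big)e^{-S(x,t)}.
\end{align*}
Choose $a:=2\cdot8^B\sqrt{2B}$, multiply by $e^{S(x,t)}$ and take the supremum over $(x,t)$. This gives $Z\le2^{n/2}e^{a+\Lambda}+\frac12Z$, so $Z\le C(\Lambda)$.
\end{proof}

\subsection{Proof of the Gaussian decay}

\begin{proof}[Proof of Proposition~\ref{Prop_Gauss}]
With $Z\le C(\Lambda)$ as above, set
\[ w:=\log u+S-\log Z\le0,\qquad\phi(x,t):=\int_Md_0(y,\cdot)\,d\nu_{x,t;0}. \]
The function $\phi$ solves the heat equation and converges uniformly to $d:=d_0(y,\cdot)$ as $t\searrow0$. In particular $|\nabla\phi|\le1$. For constants $\la>0$ and $\delta\in(0,1)$, consider the smooth function
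\[ G:=t^\delta w+\la\phi\qquad\text{on}\quad M\times(0,1]. \]

We first look at small times. By \eqref{eq_apriori} we have $w\le C^*-d^2/(C^*t)$. Therefore, uniformly on $M$ as $t\searrow0$,
\begin{equation}\label{eq_initial}
G\le-\frac{d^2}{C^*t^{1-\delta}}+\la d+o(1)\le\frac{C^*\la^2}4t^{1-\delta}+o(1)=o(1).
\end{equation}

Next, consider a point at which $\nabla G=0$. There $\nabla\log u=-\la t^{-\delta}\nabla\phi-\nabla S$. Using $\square\log u=|\nabla\log u|^2$, $w\le0$ and \eqref{eq_B}, we obtain at this point
\begin{align*}
\square G&=\delta t^{\delta-1}w+t^\delta\big(|\nabla\log u|^2+\square S\big)\\
&\le t^\delta\Big(\big(\la t^{-\delta}+\sqrt{B/t}\,\big)^2+\frac Bt\Big)
=\la^2t^{-\delta}+2\la\sqrt B\,t^{-1/2}+2Bt^{\delta-1}=:\beta(t).
\end{align*}
By the maximum principle, $\max_MG(\cdot,1)\le\max_MG(\cdot,t_0)+\int_{t_0}^1\beta(t)\,dt$ for every $t_0\in(0,1)$. Letting $t_0\searrow0$ and using \eqref{eq_initial}, we conclude that
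\[ w(\cdot,1)+\la\phi(\cdot,1)\le\frac{\la^2}{1-\delta}+4\la\sqrt B+\frac{2B}\delta. \]
For $\delta:=1/(1+\la)$ the right-hand side equals $\la^2+(1+4\sqrt B+2B)\la+2B$. Given $x\in M$, we have $\phi(x,1)=D>0$, and the choice $\la:=D/2$ gives
\[ w(x,1)\le-\frac{D^2}4+\Big(\frac12+2\sqrt B+B\Big)D+2B.\qedhere \]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Constants may now depend on $\Lambda$ and $\eps$. For $p\in M$ put $D_p:=\int_Md_0(p,\cdot)\,d\nu_{x,1;0}$. By Cauchy--Schwarz, $D_z\le\sqrt{H_n}$. So integrating the triangle inequality gives
\begin{equation}\label{eq_triangle}
d_0(z,y)\le D_y+\sqrt{H_n},\qquad d_0(y,y')\le D_y+D_{y'}.
\end{equation}

Let $N$ stand for $\NN_{x,1}(1)$ or, under the additional hypothesis, for $\NN_{y,0}(r^2)$. We claim that in both cases
\begin{equation}\label{eq_N}
S(x,1)\ge N-CD_y-C.
\end{equation}
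In the first case this follows from \eqref{eq_def_S}. In the second case let $\sigma:=\eps/2$. Then $-2\sigma\in I$, so $R(\cdot,-\sigma)\ge-\frac n{2\sigma}$ by \eqref{eq_R}. By \eqref{eq_S} we have $\square S_{-\sigma}\ge0$ and $|\nabla S_{-\sigma}|^2(\cdot,0)\le n/\sigma$. Hence
\[ S_{-\sigma}(x,1)\ge\int_MS_{-\sigma}(\cdot,0)\,d\nu_{x,1;0}\ge S_{-\sigma}(y,0)-\sqrt{n/\sigma}\,D_y. \]
Together with \eqref{eq_def_S} and the monotonicity of the Nash entropy, this yields
\[ \NN_{x,1}(1)\ge\NN_{x,1}(1+\sigma)\ge\NN_{y,0}(\sigma)-CD_y-C\ge\NN_{y,0}(r^2)-CD_y-C, \]
and \eqref{eq_N} follows.

Proposition~\ref{Prop_Gauss} and \eqref{eq_N} give
\[ K(x,1;y,0)\le Ce^{-N}\exp\Big({-\frac{D_y^2}4+CD_y}\Big)\le Ce^{-N}\exp\Big({-\frac{(D_y+\sqrt{H_n})^2}{4+\eps}}\Big). \]
Similarly, set $L:=D_y+D_{y'}$. Since $D_y^2+D_{y'}^2\ge\frac12L^2$,
\[ K(x,1;y,0)K(x,1;y',0)\le Ce^{-2N}\exp\Big({-\frac{L^2}8+CL}\Big)\le Ce^{-2N}\exp\Big({-\frac{L^2}{8+\eps}}\Big). \]
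In view of \eqref{eq_triangle}, these bounds imply \eqref{eq_main1} and \eqref{eq_main2} for both choices of $N$.
\end{proof}

\section{The explicit constant and the gradient bound}\label{sec_cons}

\subsection{Statement of the results}
We keep the assumption \eqref{eq_setting}. The following corollaries recover Theorems 7.1 and 7.5 of \cite{Bam}.

\begin{Corollary}\label{Cor_const}
There is a dimensional constant $C_0$ such that
\[ K(x,t;y,s)\le C_0(n+\Lambda)^{n/2}\,\tau^{-n/2}\exp(-\NN_{x,t}(\tau)). \]
\end{Corollary}

The constant in \cite{Bam} is $C_0(n-R_{\min}\tau)^{n/2}$, where $R_{\min}$ may be positive. That case is covered by $\Lambda=0$, because $\square R\ge\frac2nR^2$ forces $R_{\min}\tau\le\frac n2$.

\begin{Corollary}\label{Cor_grad}
We have
\[ \frac{|\nabla_xK|(x,t;y,s)}{K(x,t;y,s)}\le\frac2{\sqrt\tau}\sqrt{\log\bigg(\frac{C(\Lambda)\exp(-\NN_{x,t}(\tau))}{\tau^{n/2}K(x,t;y,s)}\bigg)}. \]
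\end{Corollary}

The first corollary is obtained by halving the time-interval, as in \cite{Bam}. The second combines \eqref{eq_L2} with the computation behind Zhang's gradient estimate \cite{Zha}, in the integrated form of \cite[Section~5.5]{BGL}.

\subsection{Proofs}
We use the normalization and the notation of Section~\ref{sec_HK}.

\begin{proof}[Proof of Corollary~\ref{Cor_const}]
By \eqref{eq_R} we have $R(\cdot,\frac12)\ge-n$. So Proposition~\ref{Prop_sup} holds on $[\frac12,1]$ with a dimensional constant, and
\[ K(x,1;\cdot,\tfrac12)\le C_0\exp(-\NN_{x,1}(\tfrac12))\le C_0\exp(-\NN_{x,1}(1)). \]
Insert this into $u(x,1)=\int_MK(x,1;\cdot,\frac12)\,u\,dg_{1/2}$. The claim follows because $\int_Mu\,dg_{1/2}\le(1+\Lambda/n)^{n/2}$ by \eqref{eq_mass}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_grad}]
From $\square u=0$ and \eqref{eq_Bochner} we get
\[ \square(u\log u)=-\frac{|\nabla u|^2}u,\qquad\square\frac{|\nabla u|^2}u=-2u|\nabla^2\log u|^2\le0. \]
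Let $\nu:=\nu_{x,1;1/2}$ and $\hat u:=u/u(x,1)$, so that $\hat u\,d\nu$ is a probability measure. Applying \eqref{eq_dual} to both identities, and then Jensen's inequality, gives
\[ \frac12|\nabla\log u|^2(x,1)\le\int_{1/2}^1\int_M\frac{|\nabla\hat u|^2}{\hat u}\,d\nu_{x,1;t}\,dt=\int_M\hat u\log\hat u\,d\nu\le\log\int_M\hat u^2\,d\nu. \]
By \eqref{eq_L2}, the last term is at most $2\log\big(8^BZe^{-S(x,1)}/u(x,1)\big)$. Since $Z\le C(\Lambda)$, this proves the corollary.
\end{proof}

\begin{thebibliography}{CCG+10}

\bibitem[BGL14]{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Grundlehren Math. Wiss. 348, Springer, 2014.

\bibitem[Bam20a]{Bam} R.~H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem[Bam20b]{Bam_structure} R.~H. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

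\bibitem[CMZ21]{CMZ} P.-Y. Chan, Z.~Ma and Y.~Zhang, \emph{Ancient Ricci flows with asymptotic solitons}, arXiv:2106.06904.

\bibitem[CCG+10]{Chow} B.~Chow, S.-C. Chu, D.~Glickenstein, C.~Guenther, J.~Isenberg, T.~Ivey, D.~Knopf, P.~Lu, F.~Luo and L.~Ni, \emph{The Ricci flow: techniques and applications. Part III. Geometric-analytic aspects}, Math. Surveys Monogr. 163, Amer. Math. Soc., 2010.

\bibitem[CK26]{CK} B.~Chow and R.~Koirala, \emph{The Fisher metric of the Ricci flow heat kernel}, arXiv:2608.14478.

\bibitem[Dav87]{Dav} E.~B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. \textbf{109} (1987), 319--333.

\bibitem[FL25]{FL} H.~Fang and Y.~Li, \emph{On the structure of noncollapsed Ricci flow limit spaces}, arXiv:2510.12398.

\bibitem[Gri97]{Gri} A.~Grigor'yan, \emph{Gaussian upper bounds for the heat kernel on arbitrary manifolds}, J. Differential Geom. \textbf{45} (1997), 33--52.

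\bibitem[HN14]{HN} H.-J. Hein and A.~Naber, \emph{New logarithmic Sobolev inequalities and an $\eps$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. \textbf{67} (2014), 1543--1561.

\bibitem[Koi26]{Koi} R.~Koirala, \emph{Sharp Gaussian isoperimetry along a Ricci flow}, arXiv:2605.21193.

\bibitem[KS23]{KS} K.~Kunikawa and Y.~Sakurai, \emph{Almost splitting and quantitative stratification for super Ricci flow}, arXiv:2309.11882.

\bibitem[LY86]{LY} P.~Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem[LW23]{LW} Y.~Li and B.~Wang, \emph{Heat kernel on Ricci shrinkers (II)}, arXiv:2301.08430.

\bibitem[Per02]{Per} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[Zha06]{Zha} Q.~S. Zhang, \emph{Some gradient estimates for the heat equation on domains and for an equation by Perelman}, Int. Math. Res. Not. (2006), Art. ID 92314.

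\end{thebibliography}

\end{document}
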